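# Which mediators are learnable? A characterization of convergence in information retrieval games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Porat, Rosenberg and Tennenholtz proved that better-response dynamics of strategic authors converge under the probability ranking principle (PRP), for both exposure-targeted and action-targeted utility. We replace this sufficient condition by a necessary and sufficient one, valid for every anonymous, topic-local payoff rule. Convergence in all games is equivalent to a power-mean inequality on a single topic, for one exponent $p\in[-\infty,\infty]$.

We deduce that the convergent mediators for action-targeted utility form exactly one explicit one-parameter family, which contains smooth approximations of the PRP. The PRP and the uniformly random mediator are the only ones that converge for both utilities. We also extend convergence of the PRP to full ranked lists under every monotone user model, including the cascade model.

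## 1. Model and results

### 1.1 Model

Let $\Theta$ be a set of *types*, usually document qualities. The letters $S,T$ denote finite multisets of types. We write $S+a$ and $S-a$ for adding and removing one copy of $a$. Sums over multisets count multiplicity.

A *rule* is a function $r(a|S)\ge0$. It gives the payoff per unit of demand to an author of type $a$ whose rivals on her topic have types $S$.

For a set $\mathcal R$ of rules, an *$\mathcal R$-game* has finitely many authors and topics. Topic $k$ has a demand $D(k)>0$ and a rule $r_k\in\mathcal R$. Author $j$ has type $Q_{jk}\in\Theta$ on topic $k$. Each author chooses one topic. If $j$ chooses $k$, she receives $D(k)\,r_k(Q_{jk}|S)$, where $S$ consists of the types on $k$ of the other authors choosing $k$. Normalizing the demands to sum to one changes nothing.

Following [1], $\mathcal R$ is *learnable* if no $\mathcal R$-game has a cycle of strictly improving unilateral moves. Equivalently, all better-response dynamics in all $\mathcal R$-games reach a pure Nash equilibrium.

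A *mediator* is a rule $R$ with $\sum_{a\in T}R(a|T-a)=1$ for every nonempty $T$. It specifies the probability that each document is displayed. The two utilities of [1] are
$$r(a|S)=R(a|S)\quad\text{(exposure)},\qquad r(a|S)=a\,R(a|S)\quad\text{(action)}.$$
The mediators studied in [1] are:

- PRP, which displays a uniformly random document of highest quality;
- RAND, which displays a uniformly random document;
- the *scoring mediators* $R^f(a|S)=f(a)/\sum_{b\in S+a}f(b)$.

### 1.2 Previous results

The main theorems of [1] state that the PRP is learnable for both utilities. That paper also shows that RAND is exposure-learnable. For continuous nondecreasing $f$, it shows that $R^f$ is not learnable under certain growth conditions, such as $f(1)>2f(0)$ for exposure. The sequel [2] shows that convergence can be exponentially slow and computes equilibria efficiently.

More general positive results come from congestion games with priorities. Ackermann et al. [3] proved convergence for singleton games in which only the highest-priority players on a resource are served, and for correlated two-sided markets with ties. Takazawa [4] extended this to finite delays governed by the numbers of players of higher and equal priority. These are sufficient conditions.

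In continuous models of publishers, Madmon et al. [5] and Dekel et al. [6] rule out exact potentials for proportional ranking functions and give cycles for softmax. The absence of an exact potential does not decide learnability, as the PRP shows.

Gopalakrishnan, Marden and Wierman [7] characterize the sharing rules that guarantee an equilibrium when strategies are *arbitrary sets* of resources. Their necessity theorem does not apply when each author chooses a single topic. To my knowledge, no characterization of learnability was known in this setting.

### 1.3 New results

A *tour* of a rule $r$ is a nonempty closed walk on multisets in which each step adds or removes one element. Both the *entry* $S\to S+a$ and the *exit* $S+a\to S$ have *value* $r(a|S)$. Let $E$ and $X$ be the lists of entry values and exit values. They have equal length. The tour is *admissible* if all entry values are positive.

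Let $M_p(x_1,\dots,x_\ell)=(\frac1\ell\sum x_i^p)^{1/p}$ be the power mean. As usual, $M_0$ is the geometric mean, $M_\infty=\max$ and $M_{-\infty}=\min$. For $p\le0$, a list containing $0$ has mean $0$. Call $p\in[-\infty,\infty]$ an *exponent* of $r$ if
$$M_p(E)\le M_p(X)\quad\text{for every admissible tour of } r.$$

**Theorem 1 (characterization).** A set of rules is learnable if and only if its members have a common exponent.

No continuity or monotonicity is assumed. Under a mild regularity condition, the criterion reduces to an identity involving just two authors (Proposition 8).

Next suppose that documents, with qualities in $[0,1]$, are listed by decreasing quality, with ties ordered uniformly at random. A document of quality $a$ listed below the multiset $A$ earns $\psi(a;A)\ge0$. We assume that $\psi$ is nondecreasing in $a$ and does not increase when elements are added to $A$. Call the expected payoff a *PRP list rule*.

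**Theorem 2 (ranked lists).** Every PRP list rule has exponent $\infty$. Hence better-response dynamics converge, even if each topic has its own $\psi$.

The main theorems of [1] are the cases $\psi=\mathbf 1[A=\emptyset]$ and $\psi=a\,\mathbf 1[A=\emptyset]$. Position-based models, where $\psi$ depends on $A$ only through $|A|$, are of the kind treated in [4]. Theorem 2 also allows dependence on the qualities in $A$, as in the cascade model $\psi(a;A)=a\prod_{b\in A}(1-b)$.

In the remaining statements, $\Theta\subseteq(0,1]$ is any set of at least two qualities. For real $p\ne0$, put $\Phi_p(\emptyset)=0$. Recursively, let $\Phi_p(T)$ be the unique $x>\max_{a\in T}\Phi_p(T-a)$ such that
$$\sum_{a\in T}\frac{(x-\Phi_p(T-a))^{1/p}}{a}=1. \tag{1}$$
Section 5 shows that this is well defined. Set
$$R_p(a|S)=\frac{(\Phi_p(S+a)-\Phi_p(S))^{1/p}}{a}.$$
Complete the family by $R_0=\mathrm{RAND}$, $R_\infty=\mathrm{PRP}$, and $R_{-\infty}=R^f$ with $f(q)=1/q$.

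**Theorem 3 (action utility).** A mediator is action-learnable if and only if it equals $R_p$ for some $p\in[-\infty,\infty]$. Moreover:

- (a) For real $p$, $R_p$ is positive and real-analytic in the qualities. As $p\to\infty$, it converges pointwise to the PRP.
- (b) $R_1$ multiplies each quality by an independent $\mathrm{Exp}(1)$ variable and displays the document with the largest product. Its action-utility games are exact potential games.

Call a rule *competitive* if $r(a|S+b)\le r(a|S)$ always holds, and *strictly competitive* if this inequality is always strict. The following condition says that an author is not harmed by anyone who would earn less in her place:
$$r(b|S)<r(a|S)\ \Longrightarrow\ r(a|S+b)=r(a|S). \tag{N}$$

**Theorem 4 (exposure utility, and a converse to [1]).**

- (a) A mediator is exposure-learnable if and only if it has exponent $\infty$. For a competitive mediator, this is equivalent to (N).
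- (b) RAND is the only strictly competitive exposure-learnable mediator.
- (c) PRP and RAND are the only mediators that are learnable for both utilities.

**Corollary 5 (all scoring mediators).** Let $f:\Theta\to(0,\infty)$ be arbitrary. Then $R^f$ is exposure-learnable if and only if $f$ is constant. It is action-learnable if and only if $f(q)=cq^{-\gamma}$ with $c>0$ and $\gamma\in\{0,\frac12,1\}$.

In particular, a nondecreasing score that takes two distinct positive values on $(0,1]$ is learnable for neither utility. This contains all the non-learnability theorems of [1].

## 2. Proof of Theorem 1

### 2.1 Sufficiency

Let $p$ be a common exponent, and suppose that some game has an improvement cycle. Each topic $k$ that is entered or left during the cycle traces a tour, with lists $E_k,X_k$. This tour is admissible, because an improving move ends at a positive payoff.

Let $E$ be the concatenation of the lists $D(k)E_k$, and $X$ that of the lists $D(k)X_k$. Power means are homogeneous. The $p$-mean of a concatenation is the $p$-mean of the block means, weighted by block length. Hence $M_p(E)\le M_p(X)$.

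On the other hand, the moves of the cycle match each element of $X$ with a strictly larger element of $E$. So $M_p(X)\le\theta M_p(E)$ for some $\theta<1$. Since $M_p(E)>0$, this is a contradiction.

### 2.2 Combining tours

If there is no common exponent, different values of $p$ may be violated by different tours. We first combine these violations.

**Lemma 6.** Suppose that for every $p\in[-\infty,\infty]$, some admissible tour of a rule in $\mathcal R$ has $M_p(E)>M_p(X)$. Then there are admissible tours $\tau_1,\dots,\tau_s$ ($s\ge1$, repetitions allowed) and numbers $d_1,\dots,d_s>0$ with the following property. After the values of each $\tau_i$ are multiplied by $d_i$, there is a bijection from all exits to all entries that strictly increases value.

The lemma is in the spirit of the stochastic dominance results of Mu, Pomatto, Strack and Tamuz [8], where the logarithmic versions of these means appear. We derive it from the theorem of Poincaré and Pólya [9]: *if a real polynomial $P$ is positive on $[0,\infty)$, then $(1+z)^LP(z)$ has nonnegative coefficients for all large $L$.*

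*Proof.* **Step 1: reduce to finitely many rounded lists.** For each $p$, choose a violating tour. Replace its zero exit values by a positive number small enough to keep the strict inequality at $p$. Raising exit values only makes the required bijection harder to find.

For a positive list, $p\mapsto M_p$ is continuous on the compact space $[-\infty,\infty]$. Hence there are finitely many of these pairs $(E_i,X_i)$ and a number $\lambda>1$ such that
$$\max_i\ M_p(E_i)/M_p(X_i)>\lambda^2\quad\text{for all }p.$$
Round each entry value to the largest integer power of $\lambda$ strictly below it. Round each exit value up to an integer power of $\lambda$. Each value changes by a factor of at most $\lambda$. So the rounded lists satisfy
$$\text{for every $p$ there is an $i$ with } M_p(\hat E_i)>M_p(\hat X_i). \tag{2}$$

**Step 2: encode the lists as polynomials.** Write $\hat E_i=(\lambda^{u_j})_j$ and $\hat X_i=(\lambda^{w_j})_j$. Define the Laurent polynomial
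$$F_i(z)=\sum_{t\in\mathbb Z}\big(\#\{j:u_j>t\}-\#\{j:w_j>t\}\big)z^t=\frac{\sum_jz^{u_j}-\sum_jz^{w_j}}{z-1}. \tag{3}$$
For real $p$, the inequality in (2) is equivalent to $F_i(\lambda^p)>0$. This includes $p=0$, since $F_i(1)=\sum u_j-\sum w_j$. For $p=\infty$, the inequality implies that the highest nonzero coefficient of $F_i$ is positive. For $p=-\infty$, it implies that the lowest one is positive.

Discard any zero $F_i$. Write $F_i=z^{c_i}P_i$, where $P_i$ is a polynomial of degree $n_i$ with $P_i(0)\neq0$. The functions $g_i=P_i/(1+z)^{n_i}$ are continuous on $[0,\infty]$. By (2), at every point of $[0,\infty]$ at least one of them is positive. Thus $\sum_i\max(g_i,0)\,g_i$ has a positive minimum.

Approximate each $\max(g_i,0)$ uniformly by its Bernstein polynomial in the variable $z/(1+z)\in[0,1]$. After a small perturbation, we obtain an integer $K$ and polynomials $B_i$ with nonnegative rational coefficients such that
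$$\sum_i\frac{B_i(z)}{(1+z)^K}\,g_i(z)>0\qquad(z\ge0).$$
With $n=\max n_i$, the polynomial $\sum_iB_i(1+z)^{n-n_i}P_i$ is therefore positive on $[0,\infty)$. Apply the Poincaré–Pólya theorem to it, and let $C$ be a common denominator of the coefficients of the $B_i$. The Laurent polynomials
$$\nu_i=C\,z^{-c_i}B_i(z)\,(1+z)^{L+n-n_i}$$
have nonnegative integer coefficients, and $\sum_i\nu_iF_i$ is nonzero with nonnegative coefficients.

**Step 3: decode.** For each term $mz^h$ of $\nu_i$, take $m$ copies of tour $i$ with multiplier $\lambda^h$. By (3), the coefficient of $z^t$ in $\sum\nu_iF_i$ is the number of scaled rounded entries above $\lambda^t$, minus the number of scaled rounded exits above $\lambda^t$. This is nonnegative for every $t$.

Matching the two lists in sorted order therefore gives every rounded exit a rounded entry that is at least as large. Undoing the rounding makes all these inequalities strict. ∎

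### 2.3 Building a game

It remains to turn the bijection into an improvement cycle. There are two obstacles. The bijection ignores the order of the steps, and an author must have the same type whenever she returns to a topic. Waiting topics remove the first obstacle, and cyclically shifted copies of topics remove the second.

**Lemma 7.** If the conclusion of Lemma 6 holds, some $\mathcal R$-game has an improvement cycle.

*Proof.* **Visits.** In each tour, introduce *seats* $(a,1),(a,2),\dots$ for each type $a$. A multiset with $h$ copies of $a$ occupies the first $h$ of them. Each step fills or vacates one seat. Call an occupied seat *permanent* if no step touches it.

On a touched seat, fillings and vacatings alternate cyclically. A *visit* is a filling together with the cyclically next vacating of that seat. The visit *wraps* if its exit comes earlier in the tour than its entry. The initial multiset of the tour consists of the types of its permanent seats and its wrapping visits.

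Identify the set of all visits, over all tours, with $\mathbb Z_N$. A visit $v$ has a tour index $i(v)$, a type $a(v)$, a scaled entry value $e(v)$ and a scaled exit value $x(v)$. The bijection gives a permutation $\sigma$ of the visits with $x(v)<e(\sigma v)$. Choose numbers $y(v)>0$ such that
$$x(\sigma^{-1}v)<y(v)<e(v). \tag{4}$$

**The game.** For each $i$ and each $c\in\mathbb Z_N$, create a topic $(i,c)$ with the rule of $\tau_i$ and demand $d_i$. Fill its permanent seats with authors who will never move.

For each $h\in\mathbb Z_N$, create a *team* of authors. For every visit $v$, team $h$ has a *slot* $(v,h)$ on topic $(i(v),v+h)$ and a *waiting place* $[v,h]$. Initially the team has one author in each waiting place and one in each slot whose visit wraps.

Every member of team $h$ has type $a(v)$ on topic $(i(v),v+h)$. This is consistent because $v\mapsto v+h$ is injective.

For a member $j$ of team $h$, being in $[v,h]$ means choosing a topic that is reserved for the pair $(j,v)$ and pays her $y(v)$. To build this topic, take any $r\in\mathcal R$, $a^*$ and $S^*$ with $r(a^*|S^*)>0$. Give the topic rule $r$, demand $y(v)/r(a^*|S^*)$, and immobile authors of types $S^*$. Give $j$ type $a^*$ there. All types not yet specified are arbitrary.

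**The cycle.** In one *round*, go through the topics $(i,c)$ in a fixed order, and perform the steps of $\tau_i$ on each. For a step belonging to visit $v$, put $h=c-v$.

- At an entry, the author who began the round in $[v,h]$ moves to slot $(v,h)$. She is available, because no other step of the round takes her out of that waiting place.
- At an exit, the occupant of slot $(v,h)$ moves to $[\sigma v,h]$.

By induction on the steps, a slot is occupied exactly when its visit is in progress. So the multiset on topic $(i,c)$ follows $\tau_i$. An entering author goes from payoff $y(v)$ to $e(v)$. An exiting author goes from $x(v)$ to $y(\sigma v)$. By (4), every move is strictly improving.

During a round, each waiting place has exactly one departure and one arrival. At the end, the occupied slots are again the wrapping ones. Thus a round moves the authors by a fixed permutation of the initially occupied places. This permutation has finite order, so finitely many rounds restore the initial profile. ∎

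Lemmas 6 and 7 prove necessity and complete the proof of Theorem 1.

## 3. A two-author test

Given $a,b,S$, we write from now on
$$\alpha=r(a|S),\qquad\beta=r(b|S),\qquad\alpha'=r(a|S+b),\qquad\beta'=r(b|S+a).$$
The *square* $S\to S+a\to S+a+b\to S+b\to S$ is a tour with entries $\alpha,\beta'$ and exits $\alpha',\beta$. Consider the identity
$$M_p(\alpha,\beta')=M_p(\beta,\alpha')\quad\text{for all }a,b,S. \tag{I$_p$}$$
For $p=1$, this is the analogue of the four-cycle test of Monderer and Shapley [10].

Call a rule *regular* if it is competitive and $\beta'=0$ always implies $\alpha'=\alpha$.

**Proposition 8.**

- (a) For a competitive rule, (I$_\infty$) is equivalent to (N). If a competitive rule satisfies (I$_p$) with $p=\pm\infty$, then $p$ is an exponent.
- (b) Let $p$ be real, and suppose that $p>0$ or that the rule is positive. Then (I$_p$) implies that $p$ is an exponent.
- (c) A regular rule has exponent $p$ if and only if it satisfies (I$_p$).

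Thus a regular rule is learnable if and only if (I$_p$) holds for some $p$.

*Proof.* (a) If $\alpha=\beta$, both sides of (I$_\infty$) equal $\alpha$. If $\alpha>\beta$, the identity reads $\alpha=\max(\beta,\alpha')$, which means $\alpha'=\alpha$. The case $\alpha<\beta$ is symmetric. This proves the equivalence.

Assume (N). Suppose that a tour, admissible or not, has $t=\max E>\max X$. View its states as subsets $A$ of the finite set $U$ of seats that it ever occupies, and put
$$H(A)=\{u\in U\setminus A:\ r(u|A)\ge t\}.$$
Competitiveness gives $H(A\cup\{u\})\subseteq H(A)\setminus\{u\}$. If $r(u|A)<t$, then (N) gives $H(A\cup\{u\})=H(A)$.

So exits preserve $H$, entries never enlarge it, and an entry of value $t$ strictly shrinks it. This is impossible on a closed walk. Hence $\max E\le\max X$.

That argument used only the order of the values. If $r$ is competitive and satisfies (I$_{-\infty}$), define
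$$\tilde r(u|A)=-r\big(u\,\big|\,U\setminus(A\cup\{u\})\big).$$
On the seats in $U$, this function is competitive and satisfies (I$_\infty$). Complementing all states of the tour gives a tour of $\tilde r$ with entries $-X$ and exits $-E$. Hence $\max(-X)\le\max(-E)$, that is, $\min E\le\min X$.

(b) Let $\varphi(x)=x^p/p$, or $\varphi=\log$ if $p=0$. By (I$_p$), the sum
$$\Psi(a_1+\dots+a_n)=\sum_i\varphi\big(r(a_i|a_1+\dots+a_{i-1})\big)$$
is unchanged by adjacent transpositions. So it is well defined on multisets, and $\varphi(r(a|S))=\Psi(S+a)-\Psi(S)$. Telescoping around a tour gives $M_p(E)=M_p(X)$.

(c) Let $p$ be an exponent. We claim that $M_p(\alpha,\beta')\le M_p(\beta,\alpha')$ in all cases.

- If $\alpha,\beta'>0$, the square is admissible.
- If $\alpha=0$, then $\alpha'=0$ and $\beta'\le\beta$.
- If $\beta'=0$, then $\alpha'=\alpha$ and $\beta'\le\beta$.

Exchanging $a$ and $b$ gives (I$_p$).

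For the converse, parts (a) and (b) leave only real $p\le0$. We show that $\beta'=0$ implies $\beta=0$. If $\beta'=0$, regularity gives $\alpha'=\alpha$. If $\alpha>0$, then (I$_p$) gives $M_p(\beta,\alpha)=0$, so $\beta=0$. If $\alpha=0$, then $\alpha'=0$, and regularity with $a,b$ exchanged gives $\beta=\beta'=0$.

Together with competitiveness, this shows that each type is either always paid zero or always paid a positive amount. Types of the first kind never enter in an admissible tour, so they never exit either. By regularity, deleting them changes no value. Now apply (b) to the remaining types. ∎

## 4. Proof of Theorem 2

Let $S_{>a}$ and $S_{\ge a}$ be the parts of $S$ above $a$ and at least $a$, respectively. If $S$ contains $h$ copies of $a$, then
$$r(a|S)=\frac1{h+1}\sum_{i=0}^h\psi(a;\,S_{>a}+i\cdot a).$$
The terms are nonincreasing in $i$. Adding $b<a$ to $S$ changes nothing. Adding $b=a$ appends a smallest term to the average. Adding $b>a$ weakly lowers every term. So $r$ is competitive.

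If $b>a$, then $S_{\ge b}\subseteq S_{>a}$, and therefore
$$r(b|S)\ge\psi(b;S_{\ge b})\ge\psi(a;S_{>a})\ge r(a|S).$$
Thus $r(b|S)<r(a|S)$ forces $b<a$, and then $r(a|S+b)=r(a|S)$. This is (N). Proposition 8(a) and Theorem 1 finish the proof. ∎

## 5. Classification of mediators

### 5.1 The mediators $R_p$ exist and are action-learnable

Recursion (1) is the potential construction of Hart and Mas-Colell [11], applied to $p$-th powers of utilities. We check by induction on $|T|$ that it has a unique solution. Let $c\in T$ maximize $\Phi_p(T-c)$, and let $x$ range over $(\Phi_p(T-c),\infty)$.

If $p<0$, the left side of (1) decreases continuously and strictly from $\infty$ to $0$.

If $p>0$, it increases continuously and strictly to $\infty$. We must show that its value at $x=\Phi_p(T-c)$ is below $1$. For $|T|=1$ this value is $0$. Otherwise, since $\Phi_p(T-a)>\Phi_p(T-c-a)$ for $a\in T-c$, the value is
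$$\sum_{a\in T-c}\frac{(\Phi_p(T-c)-\Phi_p(T-a))^{1/p}}a<\sum_{a\in T-c}\frac{(\Phi_p(T-c)-\Phi_p(T-c-a))^{1/p}}a=1.$$
So $R_p$ is a well-defined positive mediator.

For every $p<\infty$, the rule $r(a|S)=aR_p(a|S)$ satisfies (I$_p$):

- For real $p\ne0$, both $\alpha^p+\beta'^p$ and $\beta^p+\alpha'^p$ equal $\Phi_p(S+a+b)-\Phi_p(S)$.
- For $p=0$, both $\alpha\beta'$ and $\beta\alpha'$ equal $ab/((|S|+1)(|S|+2))$.
- For $p=-\infty$, we have $r(a|S)=1/\sum_{b\in S+a}b^{-1}$. This rule is strictly competitive and has $\alpha'=\beta'$.

By Proposition 8, and by Theorem 2 for $p=\infty$, the action rule of $R_p$ has exponent $p$. Hence it is learnable.

### 5.2 The exponent determines the mediator

**Lemma 9.** Let $g:\Theta\to(0,\infty)$ and $p\in[-\infty,\infty)$. Let $R^*$ be a positive mediator such that the rule $g(a)R^*(a|S)$ satisfies (I$_p$). If $p=-\infty$, assume also that $R^*$ is strictly competitive. If $R$ is a mediator such that $g(a)R(a|S)$ has exponent $p$, then $R=R^*$.

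*Proof.* Suppose not, and take a smallest multiset $T$ on which the two display distributions differ. Both sum to one, so there are distinct $a,b\in T$ with
$$R(b|T-b)>R^*(b|T-b),\qquad R(a|T-a)<R^*(a|T-a).$$
Consider the square with $S=T-a-b$, and mark the values for $R^*$ with a star. By minimality, $\alpha$ and $\beta$ are the same for both mediators, and they are positive. Also $\beta'>\beta'_*>0$ and $\alpha'<\alpha'_*$. So the square is admissible for $R$, and
$$M_p(\alpha,\beta')>M_p(\alpha,\beta'_*)=M_p(\beta,\alpha'_*)\ge M_p(\beta,\alpha').$$
For $p=-\infty$, the strict inequality uses $\beta'_*=\alpha'_*<\alpha$. To see this, note that if $\beta'_*<\alpha'_*$, then strict competitiveness gives $\min(\alpha,\beta'_*)<\min(\beta,\alpha'_*)$, contrary to (I$_{-\infty}$). The case $\alpha'_*<\beta'_*$ is symmetric.

The displayed inequality contradicts the assumption that $p$ is an exponent. ∎

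### 5.3 Proof of Theorem 3

Let $R$ be action-learnable. By Theorem 1, its action rule has an exponent $p$. If $p<\infty$, Lemma 9 with $g(a)=a$ gives $R=R_p$.

Let $p=\infty$, and suppose that $T$ is a smallest multiset on which $R$ differs from the PRP. Let $a=\max T$ have multiplicity $h$. Equal types receive equal probabilities, so some $b<a$ in $T$ receives positive probability.

Take the square with $S=T-a-b$. Then $\beta'>0$ and $\alpha'<a/h$. By minimality, $\alpha=a/h$. Also by minimality, $\beta=0$ if $h\ge2$, while $\beta\le b<a$ if $h=1$. The square is thus admissible and has $\max E>\max X$, a contradiction. Hence $R=\mathrm{PRP}$. Together with Section 5.1, this proves the classification.

(a) At its solution, the left side of (1) is analytic and has nonzero derivative in $x$. Analyticity of $R_p$ follows by induction from the implicit function theorem.

For the limit, use induction on $|T|$. Write $T=h\cdot a+b_1+\dots+b_s$ with all $b_i<a$, and put $S_i=(h-1)\cdot a+b_1+\dots+b_{i-1}$. For $p>0$, the inequality $\Phi_p(T)\ge\Phi_p(h\cdot a)$ gives
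$$\big(aR_p(a|T-a)\big)^p=\Phi_p(T)-\Phi_p(T-a)\ \ge\ (a/h)^p-\sum_{i=1}^s\big(b_iR_p(b_i|S_i)\big)^p.$$
If $h=1$, then $b_iR_p(b_i|S_i)\le b_i<a$. If $h\ge2$, then $R_p(b_i|S_i)\to0$ by the induction hypothesis. In both cases the right side is $(1-o(1))(a/h)^p$ as $p\to\infty$.

Since $R_p(a|T-a)\le1/h$, we get $R_p(a|T-a)\to1/h$. The probabilities of the $b_i$ therefore tend to $0$.

(b) Give each document an independent $\mathrm{Exp}(1)$ variable. Let $Y_S$ be the largest product of quality and noise in $S$, with $Y_\emptyset=0$. Let $R$ be the mediator described in (b). For an independent $\xi\sim\mathrm{Exp}(1)$,
$$\mathbb EY_{S+a}-\mathbb EY_S=\mathbb E(a\xi-Y_S)^+=a\,\mathbb Ee^{-Y_S/a}=aR(a|S).$$
So $\mathbb EY_T$ solves (1) with $p=1$, and $R=R_1$. If $T_k$ is the multiset on topic $k$, the same identity shows that $\sum_kD(k)\,\mathbb EY_{T_k}$ is an exact potential. ∎

The mediator $R_1$ is a weighted Shapley value, so the existence of this potential is also an instance of [11].

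### 5.4 Proof of Theorem 4

(a) Under exposure utility, RAND is positive and strictly competitive. It satisfies every (I$_p$), because $\alpha=\beta$ and $\alpha'=\beta'$. By Lemma 9 with $g=1$, a mediator with an exponent $p<\infty$ equals RAND, which also has exponent $\infty$. The first claim now follows from Theorem 1.

A competitive mediator is regular. Indeed, if an added document receives probability $0$, the other probabilities still sum to one and none has increased, so none has changed. Proposition 8 gives the second claim.

(b) For a strictly competitive mediator, (N) forces $R(a|S)=G(S)$, independent of $a$. Fix a type $c$ and a size $n$. We show that $G(S)=1/(n+1)$ whenever $|S|=n$, by induction on the number of elements of $S$ different from $c$.

Consider the $n+1$ terms of $\sum_{a\in S+c}G(S+c-a)=1$. Those with $a\ne c$ equal $1/(n+1)$ by the induction hypothesis. The others, of which there is at least one, equal $G(S)$. So $G(S)=1/(n+1)$.

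(c) We have seen that PRP and RAND are learnable for both utilities. By Theorem 3, it remains to exclude $R=R_p$ with $p\notin\{0,\infty\}$.

Such a mediator does not split evenly between two distinct qualities $a,b$. For $p=-\infty$ this is immediate. For real $p\neq 0$, an even split in (I$_p$) for the action rule, with $S=\emptyset$, would give $a^p(1-2^{-p})=b^p(1-2^{-p})$.

Name the two qualities so that $R(b|\{a\})<1/2$, and take the exposure square with $S=\{a\}$. Since $R$ is positive,
$$\alpha=\tfrac12,\qquad\beta'>0,\qquad\beta<\tfrac12,\qquad\alpha'=\tfrac12(1-\beta')<\tfrac12.$$
So $\infty$ is not an exponent. By (a), $R$ is not exposure-learnable. ∎

### 5.5 Proof of Corollary 5

The mediator $R^f$ is positive and strictly competitive, so the exposure claim follows from Theorem 4(b).

For action utility, $R^f$ is not the PRP, so $\infty$ is not an exponent by Section 5.3. By Lemma 9, the exponents $0$ and $-\infty$ correspond exactly to $\gamma=0$ and $\gamma=1$.

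Let $p\ne0$ be real. By Proposition 8(c), $p$ is an exponent exactly when (I$_p$) holds. Take $a\ne b$, and put $A=f(a)$, $B=f(b)$ and $y=1/\sum_{c\in S+a+b}f(c)$. Then (I$_p$) reads
$$(aA)^p\big[(1-By)^{-p}-1\big]=(bB)^p\big[(1-Ay)^{-p}-1\big]. \tag{5}$$
As $S$ grows, the values of $y$ accumulate at $0$. If (5) always holds, the Taylor coefficients of its two sides must agree. The first two give
$$(aA)^pB=(bB)^pA,\qquad(p+1)(aA)^pB^2=(p+1)(bB)^pA^2.$$
If $p\ne-1$, these force $A=B$ and then $a=b$, a contradiction. If $p=-1$, equation (5) is equivalent to $aA^2=bB^2$, whatever $S$ is. This holds for all $a,b$ exactly when $f(q)=cq^{-1/2}$. ∎

## 6. Scope

All rules here depend only on the types present on the chosen topic, as do all mediators analyzed in [1]. The classification of mediators concerns positive qualities, while Theorems 1 and 2 also allow quality zero. Non-learnability means that some finite game, possibly a large one, has a better-response cycle. It does not assert that this game has no equilibrium.
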